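\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\Sb{{\mathbb S}}
\def\eps{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\tcA}{\tilde{\mathcal A}}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Free perpetuities: existence and critical tails]{Free Perpetuities: an Existence Criterion\\ and General Tail Asymptotics}
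\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the equation
\[
\X\stackrel{d}{=}\A^{1/2}\X\A^{1/2}+\B,
\]
with $\X$ free from $(\A,\B)$, has a solution. Apart from degenerate pairs, this happens if and only if $\tau(\A)\le1$ and $\tau(\log^+|\B|)<+\infty$, and then the perpetuity series converges almost uniformly.

In the critical case $\tau(\A)=1$ we prove, with no further hypothesis, that the behavior of the Cauchy transform of $\X$ at infinity is given by the root of one scalar equation. This yields Kesten-type tail asymptotics without the boundedness, positivity or symmetry of $\B$ assumed by Belinschi, Ko\l{}odziejek and Szpojankowski. If $\A$ has finite variance, we obtain an explicit asymptotic formula for the tail of $|\X|$ for every admissible $\B$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem description and motivation}
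Fix self-adjoint operators $\A\ge0$ and $\B$ affiliated with a tracial $W^*$-probability space $(\cA,\tau)$. Their joint distribution is arbitrary. A \emph{free perpetuity} is a self-adjoint $\X$ whose distribution $\mu_\X$ solves
\begin{equation}\label{eq:perp}
\X\stackrel{d}{=}\A^{1/2}\X\A^{1/2}+\B,\qquad \X\text{ free from }(\A,\B).
\end{equation}
Two results are basic for the classical equation $X\stackrel{d}{=}AX+B$. Vervaat \cite{Ver} and Goldie and Maller \cite{GM} characterized the pairs for which it can be solved. Kesten \cite{Kes} and Goldie \cite{Gol} showed that the solution typically has power-law tails, for $B$ of either sign.

The general theory of \eqref{eq:perp} was initiated by Belinschi, Ko\l{}odziejek and Szpojankowski \cite{BKS}. The case of $\B$ proportional to $\A$ had appeared in the study of matrix Kesten recursions \cite{GBL}. Free perpetuities have since been obtained as limits of matrix perpetuities \cite{KS} and of finite free perpetuities \cite{LK}. As far as we know, the strongest results on existence and tails in the critical case $\tau(\A)=1$ are still those of \cite{BKS}. They give sufficient conditions for existence, and tail asymptotics when $\B$ is bounded and either positive or symmetric. Our aim is to treat arbitrary pairs $(\A,\B)$.

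\subsection{Existence of free perpetuities}
Let $(\A_n,\B_n)_{n\ge1}$ be free copies of $(\A,\B)$, and put $P_0=1$,
\begin{equation}\label{eq:series}
P_n=\A_1^{1/2}\cdots\A_n^{1/2},\qquad \Sb_n=\sum_{k=0}^{n-1}P_k\B_{k+1}P_k^*.
\end{equation}
For non-scalar $\A$, convergence of $\Sb_n$ is proved in \cite[Theorem 4.6]{BKS} in the following cases. If $\tau(\A)<1$, it suffices that $\A$ and $\B$ be bounded, or that $\B$ be positive and integrable. If $\tau(\A)=1$ and $\B$ is bounded, the convergence is bilaterally almost uniform when $\tau(\A^2)<+\infty$, and almost uniform when $\mu_\A((t,+\infty))\sim ct^{-\alpha}$ with $\alpha\in(1,2)$.

As in \cite{BKS}, the model is called \emph{irreducible} if $\B\ne c(1-\A)$ for all $c\in\R$, that is, if no scalar solves \eqref{eq:perp}.

\begin{thm}\label{thm:exist}
Assume that $\A\neq0$ and that the model is irreducible. The following are equivalent:
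\begin{enumerate}
\item[(i)] equation \eqref{eq:perp} has a solution;
\item[(ii)] $\tau(\A)\le1$, $\A\ne1$ and $\tau(\log^+|\B|)<+\infty$;
\item[(iii)] $\Sb_n$ converges almost uniformly;
\item[(iv)] $\Sb_n$ converges in distribution.
\end{enumerate}
In this case the distribution of $\lim_n\Sb_n$ is the only solution.
\end{thm}

The excluded pairs are dealt with in Remark \ref{rem:red}. At the end of \cite[Section 5]{BKS} it is conjectured that a certain iteration of analytic maps converges to the subordination functions of the perpetuity exactly when $\tau(\A)\le1$ and $\B$ has a finite logarithmic moment. Theorem \ref{thm:exist} shows that, degenerate pairs aside, this is precisely the condition for the presumed limit to exist. We do not prove convergence of that particular iteration.

\subsection{Subordination and a characteristic equation}
We call the model \emph{critical} if it is irreducible, $\tau(\A)=1$, $\A\ne1$ and $\tau(\log^+|\B|)<+\infty$. These are all the irreducible models with $\tau(\A)=1$ that have a solution. For $t>0$ consider the equation
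\begin{equation}\label{eq:char}
\tau\Big(\log\Big(1+u\A+\frac{i\B}{t}\Big)\Big)=\log(1+u),\qquad \Re u>0.
\end{equation}
Logarithms are principal. For unbounded operators the left-hand side is defined by \eqref{eq:Phi}. Write $G_\X(z)=\tau((z-\X)^{-1})$.

\begin{thm}\label{thm:char}
Let $\X$ be the solution of a critical model. For all large $t$, equation \eqref{eq:char} has exactly one root $u(t)$. As $t\to+\infty$ we have $u(t)\to0$ and
\begin{equation}\label{eq:main}
\frac{1}{it\,G_\X(it)}=1+u(t)+o\big(\Re u(t)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:smooth}
\tau\Big(\frac{\X}{\X-it}\Big)\sim u(t),\qquad
\tau\Big(\frac{\X^2}{\X^2+t^2}\Big)\sim \Re u(t)+|u(t)|^2.
\end{equation}
For $\gamma\in(0,2)$, the tail $\mu_{|\X|}((t,+\infty))$ is regularly varying with index $-\gamma$ if and only if $\Re u(t)+|u(t)|^2$ is, and their ratio then tends to $\frac{\sin(\pi\gamma/2)}{\pi\gamma/2}$.
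\end{thm}

We start from the subordination theorem of \cite{BKS}. There, the tails are found by following orbits of a subordination function along a half-line, which is invariant because of positivity or symmetry. We integrate the subordination relations instead. This gives an exact identity for the logarithmic potential of $\mu_\X$, which implies both Theorem \ref{thm:char} and the necessity of the logarithmic moment. Related formulas for logarithmic potentials of free sums appear in \cite{BZ,CBG}.

\subsection{Tails of free perpetuities}
Explicit tails are obtained by solving \eqref{eq:char} asymptotically. In a critical model the function
\[
\Lambda(u)=\log(1+u)-\tau(\log(1+u\A))
\]
is strictly increasing on $[0,+\infty)$; see \eqref{eq:Lprime}. If $\sigma^2=\Var(\A)$ is finite, then $\Lambda(u)\sim\sigma^2u^2/2$ as $u\to0+$. If the tail of $\A$ is regularly varying with index $-\alpha\in(-2,-1)$, then $\Lambda(u)\sim\frac{\pi}{-\sin(\pi\alpha)}\mu_\A((1/u,+\infty))$, by integration of \cite[Theorem 2.2(ii)]{BKS}. The next theorem covers both cases.

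\begin{thm}\label{thm:kesten}
Let $\X$ be the solution of a critical model. Assume that $\Lambda$ is regularly varying at $0+$ with index $\alpha\in(1,2]$ and that $\tau(|\B|)<+\infty$.
\begin{enumerate}
\item[(i)] If $\tau(\B)>0$, then
\[
\mu_\X\big((t,+\infty)\big)\sim\frac{\sin(\pi/\alpha)}{\pi/\alpha}\,\Lambda^{-1}\Big(\frac{\tau(\B)}{t}\Big),
\]
and $\mu_\X((-\infty,-t))$ is of smaller order. If $\tau(\B)<0$, the same holds for $-\X$ and $-\B$.
\item[(ii)] If $\tau(\B)=0$ and $v=\inf_{c\in\R}\tau\big((\B-c(1-\A))^2\big)$ is finite, then $v>0$ and
\[
\mu_\X\big((t,+\infty)\big)\sim\mu_\X\big((-\infty,-t)\big)\sim\frac{\sin(\pi/\alpha)}{2\pi/\alpha}\,\Lambda^{-1}\Big(\frac{v}{2t^2}\Big).
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorems 1.5 and 1.6]{BKS}, where $\B$ is bounded and either $\B\ge0$ or $(\A,\B)\stackrel{d}{=}(\A,-\B)$. What separates the two regimes is therefore the mean of $\B$. For $\sigma^2<+\infty$, the two parts read
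\begin{gather*}
\mu_\X\big((t,+\infty)\big)\sim\frac{2\sqrt{2\tau(\B)}}{\pi\sigma}\,t^{-1/2},\\
\mu_{\pm\X}\big((t,+\infty)\big)\sim\frac{\sqrt{\sigma^2\tau(\B^2)-\tau(\A\B)^2}}{\pi\sigma^2}\,t^{-1},
\end{gather*}
respectively. The covariance in the last formula is not visible in the symmetric case.

When $\sigma^2<+\infty$ we can also treat every remaining $\B$, with no regularity assumption on its distribution. Let
\begin{equation}\label{eq:ell}
\ell(z)=\tau\big(\log(1-\B/z)\big),\qquad z\in\C^+.
\end{equation}
For almost every real $s$, its boundary value is
\[
\ell(s)=\tau\big(\log|1-\B/s|\big)+i\pi\sgn(s)\,\mu_{\B/s}\big((1,+\infty)\big).
\]

\begin{thm}\label{thm:allB}
Let $\X$ be the solution of a critical model with $\sigma^2=\Var(\A)<+\infty$. Assume that $\B$ is not both square integrable and centered. Then $u(t)\sim\sqrt{2\ell(it)}/\sigma$ and
\begin{equation}\label{eq:allB}
\mu_{|\X|}\big((t,+\infty)\big)\sim\frac{1}{\pi\sigma}\int_{|s|>t}\sqrt{|\ell(s)|-\Re\ell(s)}\;\frac{\dd s}{|s|}.
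\end{equation}
For large $t$, both sides lie between two positive multiples of $|\ell(it)|^{1/2}$.
\end{thm}

For instance, a tail of order $t^{-\beta}$ for $\B$, with $\beta<1$, produces a tail of order $t^{-\beta/2}$ for $\X$. Theorems \ref{thm:kesten}(ii) and \ref{thm:allB} together give the tail of $|\X|$ in every critical model with $\sigma^2<+\infty$. If $\sigma^2=+\infty$ and no regular variation is present, we obtain only the smoothed tail \eqref{eq:smooth}.

\subsection{An explicit example}
Let $V\ne0$ be a contraction with $\tau(V^k)=0$ for all $k\ge1$, and put $\A=1+\Re V$ and $\B=\Im V$. Then the standard Cauchy law solves \eqref{eq:perp}. Indeed, $G_\X(z)=1/(z+i)$ forces $f\equiv i$ in Theorem \ref{thm:sub} below, so the right-hand side of \eqref{eq:perp} has Cauchy transform
\[
\tau\big((z-\B+i\A)^{-1}\big)=\tau\big((z+i+iV)^{-1}\big)=\frac1{z+i}.
\]
From $\tau(V)=\tau(V^2)=0$ we get $\tau(\A\B)=0$ and $\tau(\B^2)=\sigma^2$. Theorem \ref{thm:kesten}(ii) thus gives $1/(\pi t)$ for each tail, as it should. Here $\B$ need not be symmetric: if $V=(W+iW^2)/2$ with $W$ a Haar unitary, then $\tau(\B^3)=-3/32$.

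\subsection{Organization of the paper}
Section \ref{sec:back} collects the tools. In Section \ref{sec:walk} we show that $P_n^*$ decays exponentially on a projection of almost full trace. Section \ref{sec:fix} uses this to construct the perpetuity, and rules out $\tau(\A)>1$. Section \ref{sec:sub} completes the proof of Theorem \ref{thm:exist} and proves Theorem \ref{thm:char}. Section \ref{sec:tails} gives further examples and proves Theorems \ref{thm:kesten} and \ref{thm:allB}.

\section{Background and notation}\label{sec:back}

The trace $\tau$ is faithful and normal, and $\tcA$ is the $*$-algebra of operators affiliated with $\cA$. We enlarge $\cA$ whenever free copies are needed, and write $L^p=L^p(\cA,\tau)$. For complex-valued functions, $f\sim g$ means $f/g\to1$.

\subsection{Modes of convergence}
A sequence $T_n\in\tcA$ tends to $T$ \emph{almost uniformly} if for each $\eps>0$ some projection $p$ satisfies $\tau(1-p)\le\eps$ and $\|(T_n-T)p\|\to0$. This implies convergence in measure, for which $\tcA$ is a complete topological $*$-algebra; see \cite{FK}. For self-adjoint operators, convergence in measure implies convergence in distribution. Approximating $Z$ by bounded operators shows that, for $Z\in L^p$ and $p=1,2$,
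\begin{equation}\label{eq:dom}
\sup_n\|T_n\|<+\infty,\ \ T_n\to T\text{ in measure}\quad\Longrightarrow\quad\|Z(T_n-T)\|_p\to0.
\end{equation}
The rank $\rk T$ is the trace of the support projection of $|T|$. It is subadditive, and $\rk(T_1TT_2)\le\rk T$.

\begin{lemma}\label{lem:cross}
Let $Y\in L^2$ and $0\neq Z=Z^*\in\tcA$. Let $Z_n=\varphi_n(Z)$, where each $\varphi_n$ is a bounded Borel function, $|\varphi_n(x)|\le|x|$, and $\varphi_n(x)\to x$ on the spectrum of $Z$. If $Z\notin L^2$, or if $Z\in L^2$ and $\tau(YZ)=0$, then $\tau(YZ_n)=o(\|Z_n\|_2)$.
\end{lemma}

\begin{proof}
In the second case $Z_n\to Z$ in $L^2$. In the first, $\|Z_n\|_2\to+\infty$ by Fatou's lemma. With $p_K=1_{(K,+\infty)}(|Z|)$ we have
\[
|\tau(YZ_n)|\le K\|Y\|_1+\|Yp_K\|_2\|Z_n\|_2,
\]
and $\|Yp_K\|_2\to0$ as $K\to+\infty$.
\end{proof}

\subsection{Free probability transforms}
For $0\ne T\ge0$, the function
\[
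\kappa_T(s)=\tau\big(T(s+T)^{-1}\big)
\]
is a decreasing bijection of $(0,+\infty)$ onto $(0,\rk T)$. Denote its inverse by $q_T$. The $S$-transform is given by $1/S_T(-r)=\frac{r}{1-r}q_T(r)$. For $\A\neq0$ put
\[
\theta(r)=\frac1{S_\A(-r)}=\frac{\tau(\A(1+\A/s)^{-1})}{\tau((1+\A/s)^{-1})},\qquad s=q_\A(r).
\]
Then $\theta(0+)=\tau(\A)\in(0,+\infty]$. The function $\theta$ is constant for scalar $\A$, and strictly decreasing otherwise \cite[Lemma 3.13]{BKS}. If $T$ is free from $\A$, then $\A^{1/2}T\A^{1/2}$ has rank $\min\{\rk\A,\rk T\}$ \cite{Bel}, and for $r$ below this number the multiplicativity of the $S$-transform \cite{BV} reads
\begin{equation}\label{eq:S}
q_{\A^{1/2}T\A^{1/2}}(r)=\theta(r)\,q_T(r).
\end{equation}
If $Z$ has a symmetric distribution and is free from $\A$, then by \cite{APA} the operator $Y=\A^{1/2}Z\A^{1/2}$ has a symmetric distribution and
\begin{equation}\label{eq:APA}
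\mu_{Y^2}=\mu_\A\boxtimes\mu_{Z^2}\boxtimes\mu_\A.
\end{equation}

\subsection{Tauberian theorems}\label{sec:taub}
A \emph{Nevanlinna function} is an analytic map $N\colon\C^+\to\C^+\cup\R$. It has a representation
\[
N(z)=a+\int_{\hat\R}\frac{1+xz}{x-z}\,\rho_N(\dd x),
\]
with $a\in\R$ and a finite measure $\rho_N$ on the circle $\hat\R=\R\cup\{\infty\}$. We use the following standard facts. The mass at $\infty$ is $\lim_{y\to+\infty}N(iy)/(iy)$. On $\R$, the measure $(1+x^2)\rho_N(\dd x)$ is the vague limit of $\pi^{-1}\Im N(x+iy)\,\dd x$ as $y\to0+$, and its mass at $x$ is $\lim_{y\to0+}y\,\Im N(x+iy)$. A sequence $(N_n)$ bounded at $i$ has a locally uniformly convergent subsequence. If $N_n$ converges pointwise on $i(0,+\infty)$, then it converges to a Nevanlinna function $N$, and $\rho_{N_n}\to\rho_N$ weakly on $\hat\R$.

If $|\zeta-\zeta_0|\le\eps\,\Im\zeta_0$ with $\eps\le1/2$, then $|x-\zeta|\ge|x-\zeta_0|/2$ for real $x$, and the representation gives
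\begin{equation}\label{eq:pick}
|N(\zeta)-N(\zeta_0)|\le2\eps\,\Im N(\zeta_0).
\end{equation}

Define
\[
\cT_\pm(N)=\int_{1<\pm x<+\infty}(1+x^{-2})\,\rho_N(\dd x)
\]
and $\cT(N)=\cT_+(N)+\cT_-(N)+\rho_N(\{\infty\})$. The functional $\cT$ is continuous at $N$ if $\rho_N$ has no atom at $\pm1$. So are $\cT_\pm$, if in addition there is no atom at $\infty$. For self-adjoint $\X$, the Nevanlinna function
\[
N_\X(z)=\tau\Big(\frac{z\X}{\X-z}\Big)
\]
has measure $\frac{x^2}{1+x^2}\mu_\X(\dd x)$. We have $N_{\X/t}(z)=N_\X(tz)/t$ and
\begin{equation}\label{eq:T}
\cT_\pm(N_{\X/t})=\mu_{\pm\X}\big((t,+\infty)\big),\qquad \cT(N_{\X/t})=\mu_{|\X|}\big((t,+\infty)\big).
\end{equation}

\begin{lemma}\label{lem:taub}
Let $U>0$ be regularly varying with index $-\gamma\in(-2,0)$.
\begin{enumerate}
\item[(i)] We have $\tau\big(\X^2/(\X^2+t^2)\big)\sim U(t)$ if and only if $\mu_{|\X|}((t,+\infty))\sim\frac{\sin(\pi\gamma/2)}{\pi\gamma/2}U(t)$.
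\item[(ii)] If $\tau\big(\X/(\X-it)\big)\sim e^{i\phi}U(t)$ with $\phi\in\R$, then
\[
\lim_{t\to+\infty}\frac{\mu_{\pm\X}((t,+\infty))}{U(t)}=\frac{\sin(\pi\gamma/2\pm\phi)}{\pi\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Karamata's theorem for Stieltjes transforms \cite{BGT}, in the form \cite[Theorem 2.2(i)]{BKS}, applied to $\X^2$. In (ii), the functions $N_{\X/t}/U(t)$ converge on $i(0,+\infty)$ to $N(z)=ie^{i\phi}(-iz)^{1-\gamma}$. The measure $\rho_N$ has no atom at $\infty$, and $N$ extends continuously to $\R\setminus\{0\}$, with $\Im N(\pm x)=\sin(\pi\gamma/2\pm\phi)\,x^{1-\gamma}$ for $x>0$. Now use \eqref{eq:T} and the continuity of $\cT_\pm$.
\end{proof}

\section{Free multiplicative random walk}\label{sec:walk}

Let $\A\ne0$ and $\Pi_n=P_nP_n^*$, so that $\tau(\Pi_n)=\tau(\A)^n$. The function $\theta$ describes the limit distribution of $\Pi_n^{1/n}$ \cite{Kar,Tuc,HM}; see \cite{BHL} for a multiplicative ergodic theorem in von Neumann algebras. We need a norm estimate on a single projection, valid for all $n$ at once. To obtain it we borrow the idea of a Lyapunov norm from smooth ergodic theory.

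\begin{thm}\label{thm:walk}
Let $0<r<\rk\A$, $\lambda>\theta(r)$ and $\eps>0$. There are a projection $p$ and a constant $C$ such that $\tau(1-p)\le r+\eps$ and
\[
\|P_n^*p\|^2\le C\lambda^n\qquad\text{for all }n\ge0.
\]
\end{thm}

\begin{proof}
Put $W_n=\sum_{k=0}^{n-1}\lambda^{-k}\Pi_k$ and $K=(1-\theta(r)/\lambda)^{-1}$. We claim that
\begin{equation}\label{eq:barrier}
\kappa_{W_n}(s)\le r+K/s,\qquad s>0,\quad n\ge1.
\end{equation}
This is clear for $W_1=1$. Assume it for $n$. We have $W_{n+1}=1+T$ with $T=\lambda^{-1}\A_1^{1/2}W_n'\A_1^{1/2}$, where $W_n'$ is a copy of $W_n$ free from $\A_1$. Fix $s$ and let $r'=\kappa_T(s)$. By \eqref{eq:S}, $q_{W_n}(r')=\lambda s/\theta(r')$. If $r'>r$, then
\[
r'=\kappa_{W_n}\big(q_{W_n}(r')\big)\le r+\frac{K\theta(r')}{\lambda s}\le r+\frac{K\theta(r)}{\lambda s}=r+\frac{K-1}{s}.
\]
The resulting bound also holds if $r'\le r$. Since $\frac{1+x}{s+1+x}\le\frac{x}{s+x}+\frac1s$ for $x\ge0$, we obtain \eqref{eq:barrier} for $n+1$.

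The contractions $D_n=(1+W_n)^{-1}$ decrease to some $D\ge0$. They converge in $L^1$, hence in distribution. We have $\kappa_{W_n}(s)=\tau(\varphi_s(D_n))$, where $\varphi_s(x)=(1-x)/(1-x+sx)$ is continuous and nonnegative on $[0,1]$, and $\varphi_s(0)=1$. Thus
\[
\mu_D(\{0\})\le\tau(\varphi_s(D))\le r+K/s
\]
for every $s>0$, and so $\mu_D(\{0\})\le r$.

Choose $\delta>0$ such that $p=1_{[\delta,1]}(D)$ satisfies $\tau(1-p)\le r+\eps$. From $\delta p\le D\le D_n$ we get $\delta(1+W_n)^{1/2}p(1+W_n)^{1/2}\le1$. Hence $\|(1+W_n)^{1/2}p\|^2\le1/\delta$ for all $n$, and therefore
\[
\|P_n^*p\|^2=\|p\Pi_np\|\le\lambda^n\|pW_{n+1}p\|\le\lambda^n/\delta.\qedhere
\]
\end{proof}

If $\tau(\A)\le1$ and $\A\ne1$, then $\theta(r)<1$ for all $r\in(0,\rk\A)$. We may then take $r$ small and $\lambda<1$, which gives the following.

\begin{corollary}\label{cor:decay}
Assume that $\tau(\A)\le1$ and $\A\notin\{0,1\}$. For each $\eps>0$ there are a projection $p_*$ and constants $c,C>0$ such that $\tau(1-p_*)\le\eps$ and $\|P_n^*p_*\|\le Ce^{-3cn}$ for all $n$.
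\end{corollary}

\section{Fixed point equations}\label{sec:fix}

\subsection{Existence and uniqueness}

\begin{thm}\label{thm:suff}
Assume that $\tau(\A)\le1$, $\A\notin\{0,1\}$ and $\tau(\log^+|\B|)<+\infty$. Then $\Sb_n$ converges almost uniformly to a self-adjoint $\Sb\in\tcA$. For every self-adjoint $\X_0\in\tcA$ we have $\Sb_n+P_n\X_0P_n^*\to\Sb$ in measure. The distribution of $\Sb$ is the unique solution of \eqref{eq:perp}.
\end{thm}

\begin{proof}
Fix $\eps>0$ and take $p_*,c,C$ from Corollary \ref{cor:decay}. Given a self-adjoint $Z$ and $n\geq0$, let $g$ and $g'$ be the spectral projections of $|P_n|$ and $|Z|$ for the interval $[0,e^{cn}]$. Since $\tau(|P_n|^2)\le1$, Markov's inequality gives $\tau(1-g)\le e^{-2cn}$. Let $p_n(Z)$ be the projection onto the kernel of
\[
P_nZP_n^*-P_ngZg'P_n^*=P_n(1-g)ZP_n^*+P_ngZ(1-g')P_n^*.
\]
Estimating the rank of the right-hand side, and using $\|P_ngZg'\|\le e^{2cn}$, we get
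\begin{equation}\label{eq:cut}
\begin{gathered}
\tau(1-p_n(Z))\le e^{-2cn}+\mu_{|Z|}\big((e^{cn},+\infty)\big),\\
\big\|P_nZP_n^*\,(p_*\wedge p_n(Z))\big\|\le Ce^{-cn}.
\end{gathered}
\end{equation}

Take $Z=\B_{n+1}$. The logarithmic moment makes the first bound summable in $n$. Hence for large $m$ the projection $p=p_*\wedge\bigwedge_{n\ge m}p_n(\B_{n+1})$ satisfies $\tau(1-p)\le2\eps$, and
\[
\|(\Sb_{n+1}-\Sb_n)p\|\le Ce^{-cn},\qquad n\ge m.
\]
As $\eps$ is arbitrary, $(\Sb_n)$ is Cauchy in measure. Its limit $\Sb$ is self-adjoint and satisfies $\|(\Sb-\Sb_n)p\|=O(e^{-cn})$, so the convergence is almost uniform. Taking $Z=\X_0$ in \eqref{eq:cut} shows that $P_n\X_0P_n^*\to0$ in measure.

We have $\Sb=\B_1+\A_1^{1/2}\Sb'\A_1^{1/2}$, where $\Sb'$ is built in the same way from $(\A_n,\B_n)_{n\ge2}$. Thus $\mu_\Sb$ is a solution. If $\X_0$ is any solution, taken free from $(\A_n,\B_n)_{n\geq1}$, then $\Sb_n+P_n\X_0P_n^*\stackrel{d}{=}\X_0$ for all $n$. Hence $\X_0\stackrel{d}{=}\Sb$.
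\end{proof}

\subsection{The supercritical case}
We adapt the symmetrization argument familiar from classical perpetuities; see \cite{Ver,GM}. No integrability is assumed here.

\begin{proposition}\label{prop:super}
If \eqref{eq:perp} has a non-scalar solution, then $\tau(\A)\le1$.
\end{proposition}

\begin{proof}
We may assume $\A\neq0$. Let $\X,\X'$ be free copies of the solution, jointly free from $(\A_n,\B_n)_{n\geq1}$. Then $Z=\X-\X'$ is nonzero and has a symmetric distribution. The operator
\[
P_nZP_n^*=(\Sb_n+P_n\X P_n^*)-(\Sb_n+P_n\X'P_n^*)
\]
is a difference of two operators with distribution $\mu_\X$. Therefore
\[
\mu_{|P_nZP_n^*|}\big((2s,+\infty)\big)\le2\mu_{|\X|}\big((s,+\infty)\big),
\]
and the distributions of $T_n=(P_nZP_n^*)^2$ are tight. It follows that $\sup_n\kappa_{T_n}(s)\to0$ as $s\to+\infty$. So $q_{T_n}(r)$ is bounded in $n$ for each $r\in(0,\min\{\rk\A,\rk Z\})$. By \eqref{eq:S} and \eqref{eq:APA}, $q_{T_n}(r)=\theta(r)^{2n}q_{Z^2}(r)$. Hence $\theta(r)\le1$, and we let $r\to0+$.
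\end{proof}

\begin{remark}\label{rem:red}
If $\A=0$, the solution is $\mu_\B$. If $\A=1$ and $\B=0$, every distribution is a solution. If $\A\notin\{0,1\}$ and $\B=c(1-\A)$, then $c$ is the only solution, whatever the value of $\tau(\A)$. Indeed, it is the only scalar one. A non-scalar solution would force $\tau(\A)\le1$, and Theorem \ref{thm:suff} would then give uniqueness.
\end{remark}

\section{Subordination and the logarithmic potential}\label{sec:sub}

In this section $0<\tau(\A)<+\infty$. For $z\in\C^+$ and $\Im w\ge0$ let
\[
R(z,w)=(z-\B+w\A)^{-1}.
\]
With $Y=\Im z+(\Im w)\A$, we can write $R=Y^{-1/2}(i+T)^{-1}Y^{-1/2}$ for a self-adjoint $T\in\tcA$. So $\|R\|\le1/\Im z$, and for $\Im w>0$ both $\|\A^{1/2}R\|$ and $\|R\A^{1/2}\|$ are at most $(\Im z\,\Im w)^{-1/2}$. By the resolvent identity, $R$ is norm analytic on $\C^+\times\C^+$, with $\partial_zR=-R^2$ and $\partial_wR=-R\A R$. It is also continuous in measure up to $\Im w=0$, so $\tau(R)$ and $\tau(\A R)$ are continuous there by \eqref{eq:dom}. Put
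\[
J(z,w)=\int_0^w\tau(\A R(z,s))\,\dd s.
\]
Since $\partial_z\tau(\A R)=\partial_w\tau(R)$, we have
\begin{equation}\label{eq:J}
\partial_wJ=\tau(\A R),\qquad\partial_zJ=\tau(R)-G_\B(z),\qquad|J|\le\frac{\tau(\A)|w|}{\Im z}.
\end{equation}

\begin{thm}[{\cite[Corollary 5.8]{BKS}}]\label{thm:sub}
Let $\X$ be self-adjoint, non-scalar and free from $(\A,\B)$, and let $\Y=\A^{1/2}\X\A^{1/2}+\B$. There are analytic maps $\omega,f\colon\C^+\to\C^+$ such that
\begin{gather*}
G_\Y(z)=\tau\big(R(z,f(z))\big),\\
G_\X(\omega(z))=\tau\big(\A R(z,f(z))\big)=\frac1{\omega(z)+f(z)}.
\end{gather*}
Moreover, $\omega(it)/(it)\to1/\tau(\A)$ and $f(it)/t\to0$ as $t\to+\infty$.
\end{thm}

In \cite{BKS} the operator $\A$ is non-scalar. If $\A=a>0$, take $\omega=\omega_1/a$ and $f=(\omega_2-z)/a$, where $\omega_1,\omega_2$ are the usual subordination functions of the free sum $a\X+\B$ \cite{BB}.

\subsection{A logarithmic identity}

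\begin{proposition}\label{prop:log}
Suppose that $\X$ is a non-scalar solution of \eqref{eq:perp}. Then $\tau(\log^+|\B|)<+\infty$. Moreover, with $\ell$ as in \eqref{eq:ell}, $\omega=\omega(z)$ and $f=f(z)$,
\begin{equation}\label{eq:log}
\ell(z)=\log(\omega+f)-\log z+\int_\omega^zG_\X(\zeta)\,\dd\zeta-J(z,f),\qquad z\in\C^+.
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side is an analytic function $E(z)$, defined without any assumption on $\B$. By \eqref{eq:J}, Theorem \ref{thm:sub} and $G_\Y=G_\X$,
\begin{align*}
E'(z)&=\frac{\omega'+f'}{\omega+f}-\frac1z+G_\X(z)-\frac{\omega'}{\omega+f}-\Big(G_\Y(z)-G_\B(z)+\frac{f'}{\omega+f}\Big)\\
&=G_\B(z)-\frac1z.
\end{align*}
Let $z=it$ and $t\to+\infty$. Then $J(z,f)\to0$ and $\log(\omega+f)-\log z\to-\log\tau(\A)$. The integral tends to $\log\tau(\A)$, because $\zeta G_\X(\zeta)\to1$ nontangentially. Hence $E(it)\to0$. Integrating along the imaginary axis and using Tonelli's theorem, we find
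\[
\Re E(i)=\int_1^{+\infty}\tau\Big(\frac{\B^2}{t(t^2+\B^2)}\Big)\dd t=\frac12\,\tau\big(\log(1+\B^2)\big).
\]
So the logarithmic moment is finite, and $\ell$ is well defined. Finally, $\ell'=E'$ and $\ell(it)\to0$, whence $\ell=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Theorem \ref{thm:suff} gives (ii)$\Rightarrow$(iii) and uniqueness, and (iii)$\Rightarrow$(iv) is clear.

Assume (iv). Using quantile functions of one uniformly distributed element free from $(\A,\B)$, choose $\X_n\stackrel{d}{=}\Sb_n$ converging in measure to some $\X$. Passing to the limit in $\A^{1/2}\X_n\A^{1/2}+\B\stackrel{d}{=}\Sb_{n+1}$ gives (i).

Assume (i). The solution is non-scalar by irreducibility, so Propositions \ref{prop:super} and \ref{prop:log} give $\tau(\A)\le1$ and $\tau(\log^+|\B|)<+\infty$. If $\A=1$, then $\mu_\X=\mu_\X\boxplus\mu_\B$. Additivity of the Voiculescu transform \cite{BV} then forces $\B=0$, contrary to irreducibility. This proves (ii).
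\end{proof}

\subsection{The characteristic equation}
From now on the model is critical. With $b=i\B/t$ and $\Re u\geq0$, the left-hand side of \eqref{eq:char} is defined as
\begin{equation}\label{eq:Phi}
\Phi(u,t)=\ell(it)+\int_0^u\tau\big(\A(1+s\A+b)^{-1}\big)\dd s=\ell(it)+J(it,itu).
\end{equation}
For bounded $\A$ and $\B$, differentiation in $u$ shows that this is the trace of $\log(1+u\A+b)$ in the sense of analytic functional calculus. If $\B\in L^1$, we also have
\begin{equation}\label{eq:Phi2}
\Phi(u,t)=\tau(\log(1+u\A))+\int_0^1\tau\big(b(1+u\A+rb)^{-1}\big)\dd r.
\end{equation}
For bounded operators this follows by differentiating $\tau(\log(1+u\A+rb))$ in $r$. In general, apply it to spectral truncations of $\A$ and $\B$. These converge in $L^1$, and the inverses in \eqref{eq:Phi} and \eqref{eq:Phi2} are contractions that converge in measure. So both formulas pass to the limit by \eqref{eq:dom}.

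For $z,w\in\C^+$ set
\begin{gather*}
H(z,w)=\ell(z)+J(z,w)-\log(z+w)+\log z,\\
k(z,w)=\frac1{\tau(\A R(z,w))}-z-w.
\end{gather*}
Equation \eqref{eq:char} says that $H(it,itu)=0$.

\begin{lemma}\label{lem:univ}
For $z,w\in\C^+$, the number $k=k(z,w)$ is well defined, $\Im k>0$, and
\begin{equation}\label{eq:Hw}
\partial_wH(z,w)=-\frac{k}{(z+w)(z+w+k)}.
\end{equation}
The function $H(z,\cdot)$ is injective on $\C^+$.
\end{lemma}

\begin{proof}
Let $m=\tau(\A R)$. Since $\Im R=-R(\Im z+(\Im w)\A)R^*$,
\[
-\Im m=\Im z\,\|\A^{1/2}R\|_2^2+\Im w\,\|\A^{1/2}R\A^{1/2}\|_2^2>0.
\]
By the Cauchy--Schwarz inequality and $\tau(\A)=1$, both norms are at least $|m|$. Equality in both would give $\A^{1/2}R=m\A^{1/2}$ and $\A^{1/2}R\A^{1/2}=m$, hence $\A=1$. Therefore $\Im(1/m)>\Im z+\Im w$, that is, $\Im k>0$. Formula \eqref{eq:Hw} follows from \eqref{eq:J}.

For injectivity we use the Noshiro--Warschawski argument. As $w$ runs over $\C^+$, the variable $\xi=1/(z+w)$ runs over a disc, and
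\[
\frac{\dd H}{\dd\xi}=\Big(\frac1k+\frac1{z+w}\Big)^{-1}\in\C^+.
\]
Integrating along segments, we see that all difference quotients of $H$ with respect to $\xi$ lie in $\C^+$. In particular, they are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Let $z=it$, $\omega=\omega(z)$ and $f=f(z)$. The function $h(\zeta)=1/G_\X(\zeta)-\zeta$ is Nevanlinna. Theorem \ref{thm:sub} gives
\[
h(\omega)=f=o(t),\qquad k_0:=k(z,f)=\omega-z=o(t).
\]
Put $\eps=|k_0|/t$. Then $\eps\to0$, while $\eps>0$ and $\Im\omega>t$ by Lemma \ref{lem:univ}. For large $t$, estimate \eqref{eq:pick} yields
\begin{equation}\label{eq:hf}
|h(\zeta)-f|\le2\eps\,\Im f\qquad\text{for $\zeta$ in the segment }[\omega,z].
\end{equation}
Identity \eqref{eq:log} can be rewritten as
\[
H(z,f)=\int_\omega^z\Big(\frac1{\zeta+h(\zeta)}-\frac1{\zeta+f}\Big)\dd\zeta.
\]
Both denominators have modulus at least $t$, so
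\begin{equation}\label{eq:Hsmall}
|H(z,f)|\le\frac{|k_0|}{t^2}\cdot2\eps\,\Im f.
\end{equation}

Consider the closed disc $\Delta=\{w:|w-f|\le3\eps\,\Im f\}\subset\C^+$. On $\Delta$ we have $|k(z,w)-k_0|\le6\eps|k_0|$, by \eqref{eq:pick} applied to $k(z,\cdot)$. Thus \eqref{eq:Hw} gives $\partial_wH=k_0t^{-2}(1+o(1))$ uniformly on $\Delta$. Together with \eqref{eq:Hsmall}, this shows that on the boundary of $\Delta$
\[
\Big|H(z,w)-\frac{k_0}{t^2}(w-f)\Big|\le\Big(\frac23+o(1)\Big)\Big|\frac{k_0}{t^2}(w-f)\Big|.
\]
By Rouch\'e's theorem, for large $t$ the function $H(z,\cdot)$ has a zero $w=it\,u(t)$ in $\Delta$. By Lemma \ref{lem:univ} it has no other zero in $\C^+$. Since $f=o(t)$, we have $u(t)\to0$. By \eqref{eq:hf},
\[
|h(it)-w|\le5\eps\,\Im f\le\frac{5\eps}{1-3\eps}\,\Im w=o\big(t\,\Re u(t)\big).
\]
So $\tilde u=h(it)/(it)$ equals $u(t)+o(\Re u(t))$, which is \eqref{eq:main}. Finally,
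\[
\tau\Big(\frac{\X}{\X-it}\Big)=\frac{\tilde u}{1+\tilde u},\qquad
\tau\Big(\frac{\X^2}{\X^2+t^2}\Big)=\Re\frac{\tilde u}{1+\tilde u}=\frac{\Re\tilde u+|\tilde u|^2}{|1+\tilde u|^2}.
\]
This gives \eqref{eq:smooth}, and the last assertion follows from Lemma \ref{lem:taub}(i).
\end{proof}

\section{Tails of the solution in the critical case}\label{sec:tails}

\subsection{Examples}
Before proving Theorems \ref{thm:kesten} and \ref{thm:allB}, we look at some heavy-tailed $\B$. In the first two examples $\sigma^2<+\infty$.

\begin{example}[The moment conditions are sharp]
We have
\[
\Re\ell(it)=\tfrac12\tau\big(\log(1+\B^2/t^2)\big),\qquad\Im\ell(it)=\tau\big(\arctan(\B/t)\big).
\]
Hence $t^2|\ell(it)|\to+\infty$ unless $\B$ is square integrable and centered. By Theorems \ref{thm:kesten} and \ref{thm:allB}, the tail of $|\X|$ is $O(1/t)$ if and only if $\B$ is square integrable and centered. Similarly, for $\B\ge0$ it is $O(t^{-1/2})$ if and only if $\tau(\B)<+\infty$.
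\end{example}

\begin{example}[The tail index is halved]
Let $t^\beta\mu_{\pm\B}((t,+\infty))\to c_\pm$, where $c_++c_->0$ and $\beta\in(0,2)\setminus\{1\}$. If $\beta>1$, assume $\tau(\B)=0$. Integration by parts and dominated convergence give $\ell(it)\sim\eta\,t^{-\beta}$, where
\[
\eta=\frac{\pi}{\sin(\pi\beta)}\big(c_+e^{i\pi\beta/2}+c_-e^{-i\pi\beta/2}\big),\qquad\Re\eta>0.
\]
Theorem \ref{thm:allB} gives $u(t)\sim\sigma^{-1}\sqrt{2\eta}\,t^{-\beta/2}$. By \eqref{eq:smooth} and Lemma \ref{lem:taub}(ii),
\[
\lim_{t\to+\infty}t^{\beta/2}\mu_{\pm\X}\big((t,+\infty)\big)=\frac{2\sqrt{2|\eta|}}{\pi\beta\sigma}\,\sin\Big(\frac{\pi\beta}{4}\pm\frac{\arg\eta}{2}\Big).
\]
\end{example}

\begin{example}[Two heavy tails]
Let $\mu_\A((t,+\infty))\sim ct^{-\alpha}$ with $\alpha\in(1,2)$, and let $\B=\A^p$ with $p>\alpha$. Here we apply Theorem \ref{thm:char} directly. Put $\varphi_\lambda(x)=\log(1+\lambda x+ix^p)-\lambda x$ and $u=\lambda t^{-1/p}$. Then $\Phi(u,t)-u=\tau(\varphi_\lambda(t^{-1/p}\A))$, and integration by parts gives
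\[
t^{\alpha/p}\big(\Phi(u,t)-\log(1+u)\big)\longrightarrow c\alpha\int_0^{+\infty}\varphi_\lambda(x)\,x^{-\alpha-1}\dd x,
\]
locally uniformly in $\Re\lambda>0$. Rotating the path of integration shows that the limit is not identically zero and vanishes at $\lambda=e^{i\pi/(2p)}\lambda_0$, where $\lambda_0>0$ solves
\[
\int_0^{+\infty}\big(\log(1+\lambda_0x+x^p)-\lambda_0x\big)x^{-\alpha-1}\dd x=0.
\]
There is exactly one such $\lambda_0$, since the integral decreases strictly in $\lambda_0$ from a positive value to $-\infty$. Hurwitz's theorem and uniqueness of the root give $u(t)\sim e^{i\pi/(2p)}\lambda_0t^{-1/p}$. By Lemma \ref{lem:taub}(ii),
\[
\mu_\X\big((t,+\infty)\big)\sim\frac{\sin(\pi/p)}{\pi/p}\,\lambda_0\,t^{-1/p}.
\]
The constant does not depend on $c$.
\end{example}

\subsection{Proofs}
We write $u=u(t)$ and $b=i\B/t$. Recall that $\Re u>0$ and $u\to0$ as $t\to+\infty$.

\subsubsection{Integrable $\B$}
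The function $\Lambda$ is analytic on $\C\setminus(-\infty,0]$. Using $\tau(1-\A)=0$, we compute
\begin{equation}\label{eq:Lprime}
\Lambda'(s)=\frac1{1+s}\,\tau\Big(\frac{1-\A}{1+s\A}\Big)=\frac{s}{(1+s)^2}\,\tau\Big(\frac{(\A-1)^2}{1+s\A}\Big).
\end{equation}

\begin{lemma}\label{lem:Lambda}
Suppose that $\Lambda$ is regularly varying at $0+$ with index $\alpha$. As $s\to0$ with $\Re s\ge0$,
\[
\Lambda(s)\sim e^{i\alpha\arg s}\Lambda(|s|),\qquad\|s\A(1+s\A)^{-1}\|_2^2=O\big(\Lambda(|s|)\big).
\]
\end{lemma}

\begin{proof}
If $|\arg s|\le2\pi/3$ and $x\ge0$, then $|1+sx|\ge(1+|s|x)/2$. By \eqref{eq:Lprime}, $|\Lambda(s)|\le8\Lambda(|s|)$ in this sector. The functions $\zeta\mapsto\Lambda(r\zeta)/\Lambda(r)$ are therefore locally bounded there as $r\to0+$, and they tend to $\zeta^\alpha$ for $\zeta>0$. By Vitali's theorem they converge uniformly on $\{|\zeta|=1,\ \Re\zeta\ge0\}$. This is the first claim.

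For $r=|s|\le1$, formula \eqref{eq:Lprime} gives
\[
\Lambda(r)\ge\frac{r^2}8\,\tau\Big(\frac{(\A-1)^2}{1+r\A}\Big),
\]
and in particular $r^2=O(\Lambda(r))$. The second claim now follows from
\[
\Big|\frac{sx}{1+sx}\Big|^2\le\min\{1,r^2x^2\}\le\frac{2r^2x^2}{1+rx}\le\frac{4r^2(x-1)^2}{1+rx}+4r^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kesten}]
For $r\in[0,1]$ let $Q_r=(1+u\A+rb)^{-1}$. These are contractions, and $1-Q_r=Q_r(u\A+rb)\to0$ in measure. By \eqref{eq:Phi2}, equation \eqref{eq:char} becomes
\begin{equation}\label{eq:charL}
\Lambda(u)=\frac it\int_0^1\tau(\B Q_r)\,\dd r.
\end{equation}
We also recall that $\Lambda^{-1}$ is regularly varying at $0+$ with index $1/\alpha$ \cite{BGT}.

(i) Let $\tau(\B)>0$. By \eqref{eq:charL} and \eqref{eq:dom}, $\Lambda(u)\sim i\tau(\B)/t$. Since $|\alpha\arg u|\le\pi$, Lemma \ref{lem:Lambda} yields
\[
u\sim e^{i\pi/(2\alpha)}\,\Lambda^{-1}\big(\tau(\B)/t\big).
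\]
Apply \eqref{eq:smooth} and Lemma \ref{lem:taub}(ii) with $\gamma=1/\alpha$ and $\phi=\pi/(2\alpha)$. If $\tau(\B)<0$, note that $-\X$ is the solution for the pair $(\A,-\B)$.

(ii) The infimum defining $v$ is attained at some $c$. For $\A\in L^2$ it is the minimum of a quadratic polynomial, and for $\A\notin L^2$ only one $c$ gives a finite value. Irreducibility implies $v>0$. The operator $\X-c$ is the solution for the critical pair $(\A,\B-c(1-\A))$, and a shift does not affect the asymptotics of a regularly varying tail. We may therefore assume that $c=0$. Then $\tau(\B)=0$, $\tau(\B^2)=v$, and either $\A\notin L^2$ or $\tau(\A\B)=0$.

Insert $Q_r=Q_0-rQ_0bQ_r$ and $Q_0=1-u\A Q_0$ into \eqref{eq:charL}. This gives
\[
\Lambda(u)=-\frac it\,\tau(\B\,u\A Q_0)+\frac1{t^2}\int_0^1r\,\tau(\B Q_0\B Q_r)\,\dd r.
\]
The integral tends to $v/2$ by \eqref{eq:dom}. By Lemma \ref{lem:cross} with $Y=\B$ and $Z=\A$, and by Lemma \ref{lem:Lambda}, the first term is
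\[
o\big(t^{-1}\|u\A Q_0\|_2\big)=o\big(t^{-1}|\Lambda(u)|^{1/2}\big)=o\big(t^{-2}+|\Lambda(u)|\big).
\]
Hence $\Lambda(u)\sim v/(2t^2)$, and Lemma \ref{lem:Lambda} gives $u\sim\Lambda^{-1}(v/(2t^2))$. Apply \eqref{eq:smooth} and Lemma \ref{lem:taub}(ii) with $\gamma=2/\alpha$ and $\phi=0$.
\end{proof}

\subsubsection{Arbitrary $\B$}

\begin{proof}[Proof of Theorem \ref{thm:allB}]
\emph{Step 1: the root.} This time put $Q_r=(1+ru\A+b)^{-1}$ for $r\in[0,1]$. Again these are contractions tending to $1$ in measure. Inserting $Q_r=Q_0-ruQ_0\A Q_r$ and $Q_0=1-bQ_0$ into \eqref{eq:Phi}, we get
\[
\Phi(u,t)=\ell(it)+u-u\,\tau(\A bQ_0)-u^2\int_0^1r\,\tau(\A Q_0\A Q_r)\,\dd r.
\]
The integral tends to $\tau(\A^2)/2$. Since $\Phi(u,t)=\log(1+u)=u-u^2/2+o(|u|^2)$,
\begin{equation}\label{eq:quad}
\tfrac12\sigma^2u^2(1+o(1))=\ell(it)-u\,\tau(\A bQ_0).
\end{equation}
We claim that $\tau(\A bQ_0)=o(|\ell(it)|^{1/2})$. If $\B\notin L^2$, this follows from Lemma \ref{lem:cross} with $Y=\A$ and $Z=\B$, because
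\[
\|bQ_0\|_2^2=\tau\Big(\frac{\B^2}{t^2+\B^2}\Big)\le\tau\big(\log(1+\B^2/t^2)\big)=2\,\Re\ell(it).
\]
If $\B\in L^2$, then $\tau(\B)\ne0$, so $|\ell(it)|\sim|\tau(\B)|/t$, whereas $\tau(\A bQ_0)=O(1/t)$. This proves the claim.

The last term in \eqref{eq:quad} is thus $o(|u|^2+|\ell(it)|)$, and so $u^2\sim2\ell(it)/\sigma^2$. Since $\Re\ell(it)>0$, the principal root $\sqrt{\ell(it)}$ has argument in $(-\pi/4,\pi/4)$. As $\Re u>0$, we conclude that $u\sim\sqrt{2\ell(it)}/\sigma$.

\emph{Step 2: a comparison function.} For $x\in\R$ we have
\[
z\log(1-x/z)=\int_0^1\frac{zx}{rx-z}\,\dd r,
\]
and the integrand is a Nevanlinna function of $z$. Hence $M(z)=z\ell(z)$ is Nevanlinna, and so is
\[
N(z)=\frac{\sqrt2}{\sigma}\sqrt z\,\sqrt{M(z)}.
\]
By Step 1 and \eqref{eq:smooth}, $N_\X(it)\sim N(it)$.

Since $\ell(it)\to0$, the measure $\rho_N$ has no atom at $\infty$. For a compact interval $I\subset\R\setminus\{0\}$ and $0<y\le1$,
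\[
\int_I\big|\log\big(1-x/(s+iy)\big)\big|\,\dd s\le C_I(1+\log^+|x|).
\]
So $\ell(\cdot+iy)$ is bounded in $L^1(I)$, and $N(\cdot+iy)$ is bounded in $L^2(I)$. It follows that $(1+s^2)\rho_N(\dd s)$ has density $\pi^{-1}\Im N(s+i0)$ on $\R\setminus\{0\}$. From $N(z)^2=2z^2\ell(z)/\sigma^2$ we get
\[
\Im N(s+i0)=\frac{|s|}{\sigma}\sqrt{|\ell(s)|-\Re\ell(s)}.
\]
Therefore the right-hand side of \eqref{eq:allB} equals $\cT(N_t)$, where $N_t(z)=N(tz)/t$. The left-hand side equals $\cT(N_{\X/t})$ by \eqref{eq:T}.

\emph{Step 3: compactness.} Let $U(t)=|N(it)|/t=\sqrt{2|\ell(it)|}/\sigma$. It suffices to show that every sequence $t_n\to+\infty$ has a subsequence along which $\cT(N_t)/U(t)$ and $\cT(N_{\X/t})/U(t)$ have a common limit in $(0,+\infty)$.

Pass to a subsequence such that $M(t_nz)/|M(it_n)|$ converges to a Nevanlinna function $M_*$. Then $|M_*(i)|=1$ and
\[
\frac{N_{t_n}(z)}{U(t_n)}\longrightarrow N_*(z)=\sqrt z\,\sqrt{M_*(z)}.
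\]
Since $N_\X(it)\sim N(it)$, the functions $N_{\X/t_n}/U(t_n)$ have the same limit on $i(0,+\infty)$. For real $x$ we have $M_*(x+iy)=O(1/y)$ as $y\to0+$, so $yN_*(x+iy)\to0$. Thus $\rho_{N_*}$ has no atom in $\R$. By the continuity of $\cT$, both quotients tend to the finite number $\cT(N_*)$.

Suppose that $\cT(N_*)=0$. Then $\rho_{N_*}$ is supported in $[-1,1]$, so $N_*(iy)$ has a real limit $a$ as $y\to+\infty$. Consequently,
\[
y\,\Im M_*(iy)=-\Re\big(N_*(iy)^2\big)\longrightarrow-a^2\le0.
\]
The left-hand side is nonnegative and nondecreasing in $y$, so it vanishes identically. Hence $M_*\equiv\pm1$ and $|N_*(iy)|=\sqrt y$, which contradicts $N_*(iy)\to a$. Thus $\cT(N_*)>0$, and the proof is complete.
\end{proof}

\end{document}
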